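\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{MDS symbol-pair codes: quadratic and superlinear lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MDS symbol-pair codes attain the Singleton bound for channels that read overlapping pairs of symbols.
Chen, Lin and Liu (2016) constructed cyclic MDS symbol-pair codes of length $3p$ over $\F_p$ with pair distances seven and eight.
Later infinite families over $\F_q$ reach length about $q^{3/2}$ for pair distance eight, and length $O(q)$ for every other fixed pair distance $d\geq7$.
We prove three results.
First, for large odd $q$ and large primes $p$, there are cyclic MDS symbol-pair codes of length $q^2-1$ and pair distance seven, and of length $p(p-1)/2$ and pair distance eight.
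Second, linear MDS symbol-pair codes of length $\Omega(q^2)$ exist over every large finite field for $d=7,8,9$.
Third, length $\Omega(q^{1+7/(3d)})$ is attained for every fixed $d\geq10$, with larger exponents for small $d$.
\end{abstract}

\section{Introduction}
Let $\F_q$ be the field with $q$ elements, and index the coordinates of $\F_q^n$ by $\Z_n$.
The {\it pair distance} of two vectors $\mathbf a,\mathbf b\in\F_q^n$ is
$$
d_p(\mathbf a,\mathbf b)=\big|\{i\in\Z_n\,:\,(a_i,a_{i+1})\neq(b_i,b_{i+1})\}\big|.
$$
Cassuto and Blaum \cite{CB} introduced this metric for storage devices that can only read two adjacent symbols at a time.
Chee {\it et al.} \cite{Chee} proved that a code $\mathcal C\subseteq\F_q^n$ with minimum pair distance $d$, where $2\leq d\leq n$, satisfies
\begin{equation}\label{singleton}
|\mathcal C|\leq q^{n-d+2}.
\end{equation}
When equality holds, $\mathcal C$ is called an {\it MDS $(n,d)_q$-symbol-pair code}.
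The basic question is how large $n$ can be for given $d$ and $q$.

For $d=5$ and $d=6$, lengths of order $q^2$ have been known for a decade \cite{Kai,Ding}.
The cases $d\geq7$ have proved harder.
Chen, Lin and Liu \cite[Theorem 1.3]{CLL} used repeated-root cyclic codes to obtain MDS $(3p,7)_p$-symbol-pair codes for primes $p\geq5$, and MDS $(3p,8)_p$-symbol-pair codes for primes $p\equiv1\pmod3$.
Under congruence conditions on the field size, Ma and Luo \cite{ML1} raised both lengths to $5p$, and Qiu and Fang \cite{QF} obtained the parameters $(4q+4,7)_q$, $(4q-4,8)_q$ and $(2q+2,9)_q$.
Li and Ge \cite{LG} gave a criterion for certain cyclic codes of length dividing $q^2-1$ to have pair distance seven, and tested it numerically over small fields.
Most recently, Zhao \cite{Zhao} constructed repeated-root MDS $(p(q-1),8)_q$-symbol-pair codes for $q=p^m$ with $p\geq5$ and $m\geq2$. Their length is about $q^{3/2}$ when $m=2$.
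To our knowledge, all other infinite families with fixed $d\geq7$ have length $O(q)$; see \cite{Ding,He,Luo,ML2} and the tables in \cite{He,QF,Zhao}.

In this paper we increase the order of magnitude of the length for every fixed $d\geq7$.
Our first result replaces the length $3p$ in \cite[Theorem 1.3(1),(2)]{CLL} by a quadratic one, while keeping the codes cyclic.

\begin{Theorem}\label{cyclic}
\leavevmode
\begin{itemize}
\item[$(1)$] For every sufficiently large odd prime power $q$, there is a cyclic MDS $(q^2-1,7)_q$-symbol-pair code.
\item[$(2)$] For every sufficiently large prime $p$, there is a repeated-root cyclic MDS $\big(p(p-1)/2,8\big)_p$-symbol-pair code.
\end{itemize}
\end{Theorem}

If the code need not be cyclic, we obtain quadratic length in every characteristic, all intermediate lengths, and also pair distance nine.

\begin{Theorem}\label{quadratic}
Let $q$ be a prime power. A linear MDS $(n,d)_q$-symbol-pair code exists in each of the following cases.
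\begin{itemize}
\item[$(1)$] $d=7$ and $7\leq n\leq(q^2-11q-1)/7$.
\item[$(2)$] $d=8$ and $8\leq n\leq(q^2-13q)/11$.
\item[$(3)$] $d=9$ and $9\leq n\leq(q^2-15q+1)/16$.
\end{itemize}
\end{Theorem}

The third result covers all remaining pair distances.

\begin{Theorem}\label{general}
For $d\geq10$ put
$$
e(d)=\begin{cases}
3/2,& d=10,\\
4/3,& 11\leq d\leq13,\\
6/5,& 14\leq d\leq19,\\
1+\dfrac{2}{3\lfloor(2d-1)/7\rfloor},& d\geq20,
\end{cases}
$$
so that $e(d)>1+\frac7{3d}$.
There is a constant $c_d>0$ such that a linear MDS $(n,d)_q$-symbol-pair code exists for every prime power $q$ and every $n$ with $d\leq n\leq c_d\,q^{e(d)}$.
\end{Theorem}

Some comments on the relation to earlier work are in order.
The generator polynomial in Theorem \ref{cyclic}(1) has the shape used in \cite{QF} for length $4q+4$.
The one in Theorem \ref{cyclic}(2) is that of \cite{CLL}, with the cube root of unity replaced by an element of large order.
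Zhao \cite[Lemmas 2.1 and 3.2, Theorem 2.4]{Zhao} showed that its root multiplicities $3,2,1$ are forced for long repeated-root MDS codes of pair distance eight when $p\geq5$, which limits their length to $p(q-1)$.
Theorem \ref{cyclic}(2) is therefore within a factor of two of the optimum in its class.
For Theorem \ref{general} we combine Vandermonde columns with a sparse graph, as Xing and Yuan \cite{XY} did with hypergraphs for locally repairable codes; see also \cite{GXY}.
Eulerian graphs of large girth were already used in \cite{Chee}, on the generator-matrix side, to construct symbol-pair codes of small dimension.

We do not determine the maximum length.
Sphere packing gives $n=O(q^3)$ for linear MDS codes of fixed pair distance (Lemma \ref{upper}), and we have been unable to decide whether quadratic length is possible for any $d\geq10$.
By Corollary \ref{girth}, regular graphs attaining the Erd\H os girth conjecture would give the exponent $1+1/\lceil(d-4)/3\rceil$.
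The recent graphs of \cite{Girth} may also improve $e(d)$ for large $d$, but we have not checked that their bounds hold in the range of degrees needed here.

Section \ref{prelim} collects notation and standard tools.
Sections \ref{sec-cyclic}, \ref{sec-quadratic} and \ref{sec-general} contain the proofs of Theorems \ref{cyclic}, \ref{quadratic} and \ref{general}, and can be read independently.

\section{Preliminaries}\label{prelim}
For $I\subseteq\Z_n$ put $w_p(I)=|I\cup(I+1)|$. This function is monotone in $I$.
The {\it pair weight} $d_p(\mathbf c,\mathbf 0)$ of a vector $\mathbf c$ with support $I$ equals $w_p(I)$.
A {\it run} of a proper subset $I$ is a maximal set of cyclically consecutive elements of $I$. If $I$ has $L$ runs, then
$$
w_p(I)=|I|+L.
$$
The following criterion is immediate from (\ref{singleton}).

\begin{lem}\label{criterion}
Let $2\leq d\leq n$. A linear code of length $n$ over $\F_q$ that has dimension at least $n-d+2$, and no nonzero codeword of pair weight less than $d$, is an MDS $(n,d)_q$-symbol-pair code.
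\end{lem}

As usual, a cyclic code is identified with the multiples of its generator polynomial $g(x)$ in $\F_q[x]/\langle x^n-1\rangle$.
A nonzero codeword whose support is a single run has Hamming weight greater than $\deg g$, since otherwise one of its shifts would have degree less than $\deg g$.

The next lemma is not needed for the constructions. It is the analogue of a bound in \cite{GXY}.

\begin{lem}\label{upper}
For fixed $d\geq5$, a linear MDS $(n,d)_q$-symbol-pair code has $n=O(q^3)$.
\end{lem}
\begin{proof}
Write $d-1=4t+e$ with $0\leq e\leq3$, and fix $a=\max\{e-1,0\}$ consecutive positions.
Two vectors that have exactly $t$ nonzero entries outside these positions are at pair distance at most $4t+e$, so they lie in different cosets of the code.
Hence $\binom{n-a}{t}(q-1)^tq^a\leq q^{d-2}\leq q^{4t+a}$.
\end{proof}

We need two standard facts on character sums.
Let $q$ be odd and let $\eta$ be the quadratic character of $\F_q$.
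Suppose that $F\in\F_q[t]$ has a nonzero root of odd multiplicity in $\overline{\F}_q$. Then every multiplicative character $\chi$ satisfies
\begin{equation}\label{weil}
\Big|\sum_{t\in\F_q^*}\chi(t)\eta(F(t))\Big|\leq(\deg F)\sqrt q.
\end{equation}
This is Weil's bound \cite[Theorem 5.41]{LN}, applied to a character of order $q-1$ and a polynomial $t^aF(t)^{(q-1)/2}$.
The second fact is Vinogradov's method for finding generators. Here $\omega(m)$ is the number of distinct prime factors of $m$, and we recall that $2^{\omega(m)}=m^{o(1)}$.

\begin{lem}\label{generators}
Let $f$ be a real function on a cyclic group of order $m$ that takes the values $\pm1$ on generators.
Suppose that $|\sum_z\chi(z)f(z)|\leq B$ for all characters $\chi$, and that $2^{\omega(m)}B<m$.
Then $f$ takes both signs on generators.
\end{lem}
\begin{proof}
The indicator function of the generators is
$\frac{\varphi(m)}m\sum_{e\mid m}\frac{\mu(e)}{\varphi(e)}\sum_{{\rm ord}\,\chi=e}\chi$.
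So the sum of $f$ over the generators has absolute value at most $\frac{\varphi(m)}m2^{\omega(m)}B<\varphi(m)$.
\end{proof}

\section{Proof of Theorem \ref{cyclic}}\label{sec-cyclic}
For each of the two pair distances, we first reduce the MDS property to one condition on a single field element.

\begin{lem}\label{seven}
Let $q\geq5$ be odd, let $\beta$ be a primitive element of $\F_{q^2}$, and put $\nu=\beta^{q+1}$.
If $(1+\beta)(1+\nu\beta)$ is a square in $\F_{q^2}$, then
$$
g(x)=(x^2-1)(x-\nu)(x-\beta)(x-\beta^q)
$$
generates a cyclic MDS $(q^2-1,7)_q$-symbol-pair code.
\end{lem}
\begin{proof}
Since $\nu$ is primitive in $\F_q$, we have $\nu\neq\pm1$, and so $g$ divides $x^{q^2-1}-1$.
Put $\tau=\beta+\beta^q$, and note that $\nu+1\pm\tau=(1\pm\beta)(1\pm\beta^q)\neq0$.
The zeros $\beta^0,\beta^1,\beta^q,\beta^{q+1}$ force Hamming distance at least four, by the Hartmann--Tzeng bound (see the proof of \cite[Theorem 1.3(4)]{CLL}).

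Suppose that $c(x)$ is a nonzero codeword of pair weight at most six.
Its support is not a single run, so it has weight four and two runs.
The length is even and $c(1)=c(-1)=0$, so the entries in even positions sum to zero, as do those in odd positions.
Both parities occur in the support, hence each occurs twice.
After shifting and scaling, $c(x)$ has one of three forms, where $\lambda\in\F_q^*$ and $0<j<q^2-1$.

Case 1: $c(x)=(1+\lambda x)(1-x^j)$ with $j$ even. Then $c(\beta)\neq0$, a contradiction.

Case 2: $c(x)=1+\lambda x-x^j(\lambda+x)$ with $j$ odd.
Taking the norm of $1+\lambda\beta=\beta^j(\lambda+\beta)$, and using $c(\nu)=0$, we get
$$
1+\lambda\tau+\lambda^2\nu=\nu^j(\lambda^2+\lambda\tau+\nu),\qquad 1+\lambda\nu=\nu^j(\lambda+\nu).
$$
Eliminating $\nu^j$ gives $\lambda(1-\lambda)(\nu-1)(\nu+1-\tau)=0$.
Thus $\lambda=1$, and $c(\beta)=(1+\beta)(1-\beta^j)\neq0$, a contradiction.

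Case 3: $c(x)=\lambda(x^2-1)+x-x^j$ with $j$ odd.
Taking the norm of $\beta^j=\beta+\lambda(\beta^2-1)$, and using $c(\nu)=0$, we get
$$
\nu+\lambda\tau(\nu-1)+\lambda^2(\nu+1-\tau)(\nu+1+\tau)=\nu^j=\nu+\lambda(\nu^2-1).
$$
Hence $\lambda=(\nu-1)/(\nu+1+\tau)$, and
$$
\beta^j=\beta+\frac{(\nu-1)(\beta-1)}{1+\beta^q}=\frac{1+\nu\beta}{(1+\beta)^q}.
$$
The right-hand side is a square by hypothesis, whereas $j$ is odd. This is a contradiction.

Lemma \ref{criterion} now applies.
\end{proof}

\begin{lem}\label{eight}
Let $p\geq5$ be prime, and let $\gamma\in\F_p^*$ have order $\ell\geq3$.
If $2(\gamma+1)$ is not a power of $\gamma$, then
$$
g(x)=(x-1)^3(x-\gamma)^2(x-\gamma^{-1})
$$
generates a cyclic MDS $(p\ell,8)_p$-symbol-pair code.
\end{lem}
\begin{proof}
Attach to position $i$ the pair $(t_i,z_i)=(i\bmod p,\gamma^i)$.
Distinct positions have distinct pairs, and adjacent positions differ in both entries.
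A vector $\mathbf c$ is a codeword if and only if
$$
\sum_ic_i\,\big(1,\;t_i,\;t_i^2,\;z_i,\;t_iz_i,\;z_i^{-1}\big)=\mathbf 0.
$$

Step 1. A nonzero codeword of weight at most four has pair weight eight.

Suppose first that $t_i$ takes at most three values on the support, and divide the support into classes accordingly.
By the checks $1,t,t^2$, the $c_i$ sum to zero on each class. So there are at most two classes.
By the checks $z,tz$, the $c_iz_i$ also sum to zero on each class.
The $z_i$ within a class are distinct, so each class has at least three elements.
Thus there is only one class, and the checks $z^{-1},1,z$ show that it has four elements.

Suppose next that $t_i$ takes four values on the support.
The vectors on this support that satisfy the checks $1,t$ form a space of dimension two, with basis $(c_i)$ and $(c_it_i)$.
This space contains $(c_iz_i)$, so $z_i=\lambda+\mu t_i$ on the support for some $\lambda,\mu$.
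If $\mu\neq0$, the four $z_i$ are distinct and $\mathbf c$ satisfies the checks $z^{-1},1,z,z^2$, which is impossible.
So the $z_i$ are all equal.

In both cases the support consists of four pairwise nonadjacent positions.

Step 2. A nonzero codeword of pair weight at most seven has two runs, of lengths four and one.

By Step 1 its weight is at least five, and its support is not a single run.
So it has weight five and two runs. After a shift,
$$
c(x)=b(x)-x^ja(x),\qquad(\deg b,\deg a)\in\{(2,1),(3,0)\},
$$
where all coefficients of $a$ and of $b=\sum b_ix^i$ are nonzero.
The Laurent polynomial
$$
R(x)=b(x)b(x^{-1})-a(x)a(x^{-1})=c(x)b(x^{-1})+x^ja(x)c(x^{-1})
$$
vanishes at $\gamma$ and $\gamma^{-1}$, and to order at least three at $1$.
Moreover, $x^{\deg b}R(x)$ is a polynomial of degree $2\deg b$ whose leading and constant coefficients agree.
Hence $\deg b=3$, and the sixth root is $1$. The sum of the roots gives
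\begin{equation}\label{rootsum}
b_1/b_0+b_2/b_3=-(4+\gamma+\gamma^{-1}).
\end{equation}

Step 3. There is no such codeword.

Scale so that $a=1$, and put $t=j\bmod p$.
The polynomial $xb'-tb=xc'-tc$ has degree at most three and is divisible by $(x-1)^2(x-\gamma)$. So for some $\kappa\in\F_p$,
$$
tb_0=\kappa\gamma,\quad(1-t)b_1=\kappa(2\gamma+1),\quad(2-t)b_2=-\kappa(\gamma+2),\quad(3-t)b_3=\kappa.
$$
The first two equations show that $\kappa\neq0$.
The hypothesis excludes $\gamma=-2$ and $\gamma=-1/2$, so $t\notin\{0,1,2,3\}$.
Substitution in (\ref{rootsum}) gives $(2\gamma+1)(t-2)=\gamma(\gamma+2)(t-1)$.
Put $A=\gamma^2-2\gamma-2$ and $B=2\gamma^2+2\gamma-1$. Then $t=A/(\gamma^2-1)$ and $3-t=B/(\gamma^2-1)$, so $AB\neq0$ and
$$
b(x)=\kappa'\Big(\frac\gamma A+x-\frac{x^2}\gamma+\frac{x^3}B\Big),\qquad\kappa'=\kappa(\gamma^2-1).
$$
Expanding, we find
$$
1=b(1)=\kappa'\,\frac{2(\gamma-1)^3(\gamma+1)^2}{\gamma AB},\qquad
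\gamma^j=b(\gamma)=\kappa'\,\frac{\gamma(\gamma-1)^3(\gamma+1)}{AB}.
$$
Therefore $2(\gamma+1)=\gamma^{2-j}$, contrary to the hypothesis. Lemma \ref{criterion} finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{cyclic}.}
$(1)$. An element of $\F_{q^2}^*$ is a square exactly when its norm is a square in $\F_q$.
By Lemma \ref{seven}, it suffices to find a primitive $\beta$ with $f(\beta)=1$, where
$$
f(z)=\eta\big((1+z)^{q+1}(1+z^{q+2})^{q+1}\big).
$$
Note that $f(z)=\pm1$ for $z\notin\F_q$.
For $\theta\in\F_{q^2}^*$ and $t\in\F_q^*$ we have $f(\theta t)=\eta(F_\theta(t))$, where
$$
F_\theta(t)=(1+\theta t)(1+\theta^qt)(1+\theta^{q+2}t^3)(1+\theta^{2q+1}t^3)\in\F_q[t].
$$
The root $-1/\theta$ of $F_\theta$ is simple unless $\theta^{q-1}=\pm1$, which happens on just two of the $q+1$ cosets $\theta\F_q^*$.
Applying (\ref{weil}) on the other cosets, we obtain
$$
\Big|\sum_{z\in\F_{q^2}^*}\chi(z)f(z)\Big|\leq(q-1)(8\sqrt q+2)
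$$
for every character $\chi$. For large $q$, Lemma \ref{generators} with $m=q^2-1$ provides $\beta$.

$(2)$. Let $f(\xi)=\eta(2(\xi^2+1))$ on $\F_p^*$. For $p>5$ it takes the values $\pm1$ on primitive roots.
By (\ref{weil}) we may take $B=2\sqrt p$ in Lemma \ref{generators}.
So for large $p$ there is a primitive root $\xi$ with $f(\xi)=-1$.
Then $\gamma=\xi^2$ has order $(p-1)/2$, and the nonsquare $2(\gamma+1)$ is not a power of $\gamma$. Now apply Lemma \ref{eight}.
\qed

The two criteria are easy to check over small fields as well.

\begin{Example}\rm
Let $\beta$ be a root of the primitive polynomial $x^2-x+3$ over $\F_7$.
Then $\nu=3$, and $(1+\beta)(1+3\beta)$ has norm $1$.
So $(x^2-1)(x-3)(x^2-x+3)$ generates an MDS $(48,7)_7$-symbol-pair code.
In $\F_{17}$ the element $\gamma=2$ has order eight, and $6$ is not a power of it.
So $(x-1)^3(x-2)^2(x-9)$ generates an MDS $(136,8)_{17}$-symbol-pair code.
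\end{Example}

\section{Proof of Theorem \ref{quadratic}}\label{sec-quadratic}
The columns of the parity-check matrix will be drawn from the set
$$
P=\{(1,z):z\in T\}\subseteq\F_q\times\F_{q^6}\cong\F_q^7,\qquad T=\{z\in\F_{q^6}:z^{q^2-q+1}=1\},
$$
or from a projection of it.
Part (1) of the next lemma will rule out all supports with three or more runs. Part (2) will let us avoid the remaining supports greedily.
We claim no novelty for part (1): as we recall, sets of this size with this property go back to Cooperstein, and \cite{Pavese} discusses such sets in general.
The rank argument in its proof is that of van Lint and Wilson \cite{vLW}.

\begin{lem}\label{torus}
\leavevmode
\begin{itemize}
\item[$(1)$] Any five or fewer vectors of $P$ are linearly independent over $\F_q$.
\item[$(2)$] Every five-dimensional $\F_q$-subspace contains at most six vectors of $P$.
\end{itemize}
\end{lem}
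\begin{proof}
For $z\in T$ put $u=z$ and $v=z^q$. The conjugates $z,z^q,\dots,z^{q^5}$ are then
\begin{equation}\label{conjugates}
u,\quad v,\quad v/u,\quad1/u,\quad1/v,\quad u/v.
\end{equation}

$(1)$. We first show that any three of the vectors $(1,z,z^q)$, $z\in T$, are independent over $\F_{q^6}$.
If the determinant vanishes for distinct $z,z',z''$, then $\lambda=(z''-z)/(z'-z)$ lies in $\F_q\setminus\{0,1\}$.
All $y\in T$ satisfy $y^{q^3+1}=1$. So the quadratic polynomial
$$
\big(z+X(z'-z)\big)\big(z^{q^3}+X(z'-z)^{q^3}\big)-1
$$
has the three roots $0,1,\lambda$, which is absurd.

Now let $\sum_{z\in S}c_z(1,z)=0$, where $\emptyset\neq S\subseteq T$ and all $c_z\in\F_q^*$.
By conjugation, $\sum c_zz^{q^i}=0$ for all $i$.
Let $M$ and $M'$ be the $3\times|S|$ matrices with columns $(1,u,v)^{\sf T}$ and $(1,1/u,1/v)^{\sf T}$.
Both have rank $\min\{3,|S|\}$.
The product of one of $1,u,v$ with one of $1,1/u,1/v$ is either $1$ or an entry of (\ref{conjugates}).
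Hence $M\,{\rm diag}(c_z)\,M'^{\sf T}=0$.
It follows that $2\min\{3,|S|\}\leq|S|$, that is, $|S|\geq6$.

$(2)$. The subspace is the common kernel of two independent functionals $(x,z)\mapsto a_jx+{\rm Tr}(b_jz)$, $j=1,2$, with $a_j\in\F_q$ and $b_j\in\F_{q^6}$.
We may assume $b_1b_2\neq0$, as otherwise the subspace misses $P$.

Regard $u,v$ now as variables. Let $\Phi$ be the automorphism of the ring $\F_{q^6}[u^{\pm1},v^{\pm1}]$ that raises constants to the $q$th power and sends $u\mapsto v$ and $v\mapsto v/u$. It has order six.
The value of the $j$th functional at $(1,z)\in P$ is $f_j(z,z^q)$, where
$$
f_j=a_j+\sum_{i=0}^5\Phi^i(b_ju),\qquad\Phi(f_j)=f_j.
$$
The Newton polygon of $f_j$ is the hexagon whose vertices are the exponents of (\ref{conjugates}).
Its six counterclockwise edge vectors are primitive. The action of $\Phi$ on exponents has determinant one and permutes these vectors cyclically.

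We claim that $h=\gcd(f_1,f_2)$ is a unit.
The hexagon is the Minkowski sum of the Newton polygons of $h$ and $f_j/h$.
So each of its edge vectors belongs to exactly one of the two summands, where a segment is regarded as having two opposite edges.
Since $\Phi(h)$ is a unit multiple of $h$, the set of edge vectors belonging to $h$ is invariant under the cyclic permutation. It is therefore empty or consists of all six.
In the latter case $f_1/h$ and $f_2/h$ are monomials. Comparing Newton polygons then gives $f_1=\lambda f_2$ with $\lambda$ constant, and applying $\Phi$ gives $\lambda\in\F_q$.
This contradicts the independence of the functionals, and the claim follows.

Each $uvf_j$ homogenizes to a cubic form that vanishes at the three coordinate points and is not divisible by any coordinate.
By the claim these two forms are coprime, so they have at most nine common zeros by B\'ezout's theorem.
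At most six of these have the form $(1:z:z^q)$ with $z\in T$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{quadratic}.}
Put $r=d-2\in\{5,6,7\}$, and factor $\F_q^7$ by the span of $7-r$ vectors of $P$.
By Lemma \ref{torus}, the remaining vectors of $P$ map to a set $P_r\subseteq\F_q^r$ of size $q^2-q+r-6$ with the following properties.
\begin{itemize}
\item[(a)] Any $r-2$ vectors of $P_r$ are independent.
\item[(b)] A subspace of dimension $r-2$ contains at most $r-1$ vectors of $P_r$.
\item[(c)] A subspace of dimension $r-1$ contains at most $2q+r-1$ vectors of $P_r$.
\end{itemize}
To see (c), fix $r-3$ vectors of $P_r$ in the subspace. It is the union of $q+1$ subspaces of dimension $r-2$ through these vectors, and by (b) each contains at most two further vectors of $P_r$.

We choose distinct $\mathbf h_0,\dots,\mathbf h_{n-1}\in P_r$ one at a time.
After choosing $\mathbf h_i$, we require $(\mathbf h_j)_{j\in I}$ to be independent for every $I\subseteq\{0,\dots,i\}$ with $w_p(I)\leq r+1$, where $w_p$ is computed in $\Z_n$.
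By induction and monotonicity, it suffices to keep $\mathbf h_i$ outside the span of $(\mathbf h_j)_{j\in I\setminus\{i\}}$ for each such $I$ containing $i$.
By (a), this is automatic if $|I|\leq r-2$. Two cases remain.

Case 1: $|I|=r-1$ and $I$ has at most two runs.
There are $a$ runs of length $a$ through $i$, and fewer than $n$ places for a second run. So the number of these sets is at most
$$
(r-1)+(n-1)\sum_{a=1}^{r-2}a\leq\binom{r-1}2n.
$$
By (b), each excludes at most one unused vector.

Case 2: $I$ is a single run of length $r$. There are at most $r$ such sets, and by (c) each excludes at most $2q$ unused vectors.

Fewer than $n$ vectors have been used. Hence $\mathbf h_i$ can be chosen provided that
$$
\Big(1+\binom{r-1}2\Big)n+2rq\leq q^2-q+r-6.
$$
For $r=5,6,7$ this is the stated bound on $n$.
By Lemma \ref{criterion}, the code with parity-check matrix $(\mathbf h_0,\dots,\mathbf h_{n-1})$ is an MDS $(n,r+2)_q$-symbol-pair code.
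\qed

\section{Proof of Theorem \ref{general}}\label{sec-general}
All graphs in this section are simple, and a {\it trail} is a walk without repeated edges.
We fix $d\geq7$ and put $\delta=24^{-d}$. Implied constants may depend on $d$.
The first lemma turns a closed trail into a code.

\begin{lem}\label{trail}
Let $(v_i)_{i\in\Z_n}$ be a closed trail of length $n\geq d$ on at most $q$ vertices, with edges $e_i=v_iv_{i+1}$.
Suppose that $w_p(I)\geq d$ whenever the edges $e_i$, $i\in I$, form a cycle.
Then there is a linear MDS $(n,d)_q$-symbol-pair code.
\end{lem}
\begin{proof}
Identify the vertices with distinct elements of $\F_q$, and define a code by
\begin{equation}\label{checks}
\sum_{i\in\Z_n}c_i\big(v_{i+1}^{\,j}-v_i^{\,j}\big)=0,\qquad1\leq j\leq d-2.
\end{equation}
Suppose that a nonzero codeword $\mathbf c$ has support $J$ with $w_p(J)\leq d-1$. For $x\in\F_q$ put
$$
y_x=\sum_{i:\,v_{i+1}=x}c_i-\sum_{i:\,v_i=x}c_i.
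$$
Then $\sum_xy_x=0$, and (\ref{checks}) says that $\sum_xy_xx^j=0$ for $1\leq j\leq d-2$.
Also $y_x=0$ unless $x=v_i$ for some $i\in J\cup(J+1)$, so at most $d-1$ of the $y_x$ are nonzero.
By the Vandermonde determinant, all $y_x$ vanish.
Thus the graph formed by the edges $e_i$, $i\in J$, has no vertex of degree one, and so it contains a cycle.
The index set $I\subseteq J$ of this cycle has $w_p(I)\leq d-1$, a contradiction. Now apply Lemma \ref{criterion}.
\end{proof}

A short cycle is thus harmless if few of its adjacent edges are consecutive in the trail.
The next lemma finds a long trail of this kind in any regular graph with sufficiently few short cycles.

\begin{lem}\label{transfer}
Let $G$ be an $s$-regular graph on $N\leq q/d$ vertices, with $C_w$ cycles of length $w$.
Let $D\leq\delta s$ be a positive integer such that
\begin{equation}\label{cycles}
C_w\,D^{d-2-w}\leq\delta Ns^w\qquad\text{for }3\leq w\leq d-1.
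\end{equation}
Then there is a linear MDS $(n,d)_q$-symbol-pair code for every $n$ with $d\leq n\leq ND$.
\end{lem}
\begin{proof}
Step 1. We construct a sparse graph lying over $G$.

Let $\widehat G$ have vertex set $V(G)\times\{1,\dots,D\}$, with $(x,\lambda)$ adjacent to $(y,\mu)$ whenever $xy$ is an edge of $G$. We call such an edge a {\it lift} of $xy$.
If one lift is chosen for each edge of a cycle of $G$, a {\it break} is a vertex of the cycle at which the two incident lifts have different second coordinates.
Call the following subgraphs of $\widehat G$ {\it bad}:
\begin{itemize}
\item[(i)] two lifts of the same edge;
\item[(ii)] one lift of each edge of a $w$-cycle, with at most $d-1-w$ breaks;
\item[(iii)] two edge-disjoint trees on the same set of $m$ vertices, where $2\leq m\leq D$.
\end{itemize}
Keep each edge of $\widehat G$ independently with probability $\rho=12/(sD)$. The expected number of edges kept is $6ND$.

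The expected number of surviving subgraphs of type (i) is at most
$$
\frac{Ns}2\cdot\frac{D^4}2\,\rho^2=\frac{36ND^2}s\leq ND.
$$
For type (ii), a given $w$-cycle has at most $2^w$ possible sets of breaks, and for each of them at most $D^{d-1}$ choices of second coordinates. By (\ref{cycles}) the expected number is at most
$$
\sum_{w=3}^{d-1}C_w2^wD^{d-1}\rho^w\leq\delta ND\sum_{w=3}^{d-1}24^w\leq ND.
$$
For type (iii), there are at most $4^{m-1}$ rooted plane trees on $m$ vertices, so the $sD$-regular graph $\widehat G$ has at most $ND(4sD)^{m-1}$ subtrees on $m$ vertices.
There are at most $m^{m-2}\leq D^{m-1}$ choices for the second tree. Since $s\geq24^d$, the expected number is at most
$$
ND\sum_{m\geq2}(4sD^2\rho^2)^{m-1}=ND\sum_{m\geq2}(576/s)^{m-1}\leq ND.
$$
For some outcome, deleting one edge from each surviving bad subgraph therefore leaves a graph $H$ with at least $3ND$ edges and no bad subgraph.

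Step 2. The graph $H$ contains $N$ edge-disjoint trails of length $D$.

We remove the trails one at a time, so it suffices to find one in any subgraph of $H$ with at least $2ND$ edges.
In such a subgraph, take a minimal vertex set $X$ with $|X|\geq2$ that spans at least $2|X|-2$ edges, and retain exactly $2|X|-2$ of them.
Every nonempty $Y\subseteq X$ then spans at most $2|Y|-2$ retained edges.
By the theorem of Nash-Williams \cite{NW}, a graph with this property is the union of two forests.
Counting edges shows that these are edge-disjoint spanning trees $T_1,T_2$ of $X$. By (iii), $|X|>D$.

Following Jaeger \cite{Jaeger}, pair up the vertices of odd degree in $T_1$, and add to $T_1$ the symmetric difference of the paths in $T_2$ joining the pairs.
The resulting graph is connected and has only even degrees. Its Euler tour has at least $D$ edges, and so contains the required trail.

Step 3. We join the trails.

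By (i), the trails of Step 2 project to edge-disjoint trails $W_1,\dots,W_N$ of $G$.
For each $j<N$, join the end of $W_j$ to the start of $W_{j+1}$ by $d$ edges passing through $d-1$ new vertices.
Keep the first $n-d$ edges of the resulting trail, and return to its initial vertex by $d$ further edges through $d-1$ new vertices.
This gives a closed trail $(v_i)_{i\in\Z_n}$ on at most $dN\leq q$ vertices.

We check the hypothesis of Lemma \ref{trail}. Let the edges $e_i$, $i\in I$, form a cycle of length $w$. We may assume $w\leq d-1$.
Every new edge lies in a chain of at least $d$ edges whose interior vertices have degree two. So the cycle uses only edges of the $W_j$.
By (ii), their lifts in $H$ have at least $d-w$ breaks.
If $i$ and $i+1$ both lie in $I$, then $e_i$ and $e_{i+1}$ are consecutive in one $W_j$, so $v_{i+1}$ is not a break.
Different such $i$ give different vertices of the cycle, so there are at most $w-(d-w)$ of them. Hence
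$$
w_p(I)=2w-|\{i\in I:i+1\in I\}|\geq d.\qedhere
$$
\end{proof}

\begin{Corollary}\label{girth}
Let $d\leq3k+4$, and suppose that there is an $s$-regular graph of girth at least $2k+2$ on $N\leq q/d$ vertices.
Then there is a linear MDS $(n,d)_q$-symbol-pair code for every $n$ with $d\leq n\leq N\lfloor\delta s\rfloor$.
\end{Corollary}
\begin{proof}
Take $D=\lfloor\delta s\rfloor$, which we may assume is positive. We have $C_w=0$ for $w\leq2k+1$.
Let $w\geq2k+2$. Two vertices are joined by at most one path of length $k$, so a $w$-cycle is determined by $w-k$ consecutive edges. Thus $C_w\leq Ns^{w-k}$.
Also $D^{d-2-w}\leq D^k\leq\delta s^k$, and (\ref{cycles}) follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general}.}
We may assume that $q$ is large in terms of $d$, since a small $c_d$ makes the statement empty for the remaining $q$.

Case 1: $d\leq19$. Take $k=2$, $3$ or $5$ according as $d=10$, $11\leq d\leq13$ or $14\leq d\leq19$.
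For every prime power $t$ there is a $(t+1)$-regular graph of girth $2k+2$ on $2(t^k+\dots+t+1)\leq4t^k$ vertices, namely the incidence graph of a projective plane, generalized quadrangle or generalized hexagon \cite{Benson}.
Let $t$ be the largest power of two with $4t^k\leq q/d$. Corollary \ref{girth} gives all lengths from $d$ up to $\Omega(q^{1+1/k})$.

Case 2: $d\geq20$. Put $k=\lfloor(2d-1)/7\rfloor$, so that $k\geq5$ and $2d-8\leq7k-1$.
We use the graphs of Lubotzky, Phillips and Sarnak \cite{LPS}, and extend their girth argument to a count of short cycles.
Choose an odd prime $\ell$ and a prime $p\equiv1\pmod4$, unrelated to the characteristic of $\F_q$, with
$$
\tfrac12\big(\tfrac q{2d}\big)^{1/3}\leq\ell\leq\big(\tfrac q{2d}\big)^{1/3},\qquad
\tfrac12\big(\tfrac{\ell^2}2\big)^{1/k}\leq p\leq\big(\tfrac{\ell^2}2\big)^{1/k}.
$$
Let $\Sigma$ be the set of integral quaternions $a_0+a_1\mathbf i+a_2\mathbf j+a_3\mathbf k$ of norm $p$ with $a_0$ odd and positive and $a_1,a_2,a_3$ even. It has $p+1$ elements and is closed under conjugation.
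A word over $\Sigma$ is {\it reduced} if no letter is followed by its conjugate.
By unique factorization \cite[Section 3]{LPS}, distinct reduced words have distinct products, and the product of a nonempty reduced word is not a rational integer.

Let $\Gamma\cong{\rm PGL}_2(\F_\ell)$ be the group of invertible quaternions over $\F_\ell$ modulo scalars. The conjugate of $\alpha\in\Sigma$ represents its inverse in $\Gamma$.
Let $G$ be the bipartite graph on $\Gamma\times\{0,1\}$ that joins $(x,0)$ to $(x\alpha,1)$ for each $\alpha\in\Sigma$.
It has $N=2\ell(\ell^2-1)\leq q/d$ vertices.
For even $w$ with $2\leq w<d$, let $R_w$ be the number of reduced words of length $w$ that are trivial in $\Gamma$.

The product of such a word is $a+\ell(b_1\mathbf i+b_2\mathbf j+b_3\mathbf k)$ with $(b_1,b_2,b_3)\neq\mathbf 0$, and
$$
(p^{w/2}-a)(p^{w/2}+a)=\ell^2(b_1^2+b_2^2+b_3^2).
$$
The two factors on the left are positive, and their sum $2p^{w/2}$ is prime to $\ell$. So one of them is a multiple of $\ell^2$, and $2p^{w/2}>\ell^2$.
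Hence $R_w=0$ for $w\leq2k$.
In general there are at most $4p^{w/2}/\ell^2$ choices for $a$, and $O(p^{w/2}/\ell)$ choices for $b_1$.
By the divisor bound for sums of two squares, there are then $\ell^{o(1)}$ choices for $(b_2,b_3)$.
Thus $R_w\leq p^w\ell^{-3+o(1)}$.

Since $R_2=0$, the elements of $\Sigma$ are distinct in $\Gamma$, and $G$ is regular of degree $s=p+1$.
A cycle of $G$ has even length $w$ and is determined by a starting vertex and a word counted by $R_w$.
So $C_w=0$ for $w\leq2k+1$, and $C_w\leq p^w\ell^{o(1)}$ for all $w<d$.
Take $D=\lfloor\delta s\rfloor$. For $w\geq2k+2$ we have
$$
D^{d-2-w}\leq p^{d-4-2k}\leq\ell^{(2d-8-4k)/k}\leq\ell^{3-1/k}.
$$
As $N\geq\ell^3$, condition (\ref{cycles}) holds for large $q$.
Lemma \ref{transfer} gives all lengths from $d$ up to $ND=\Omega(\ell^{3+2/k})=\Omega(q^{1+2/(3k)})$.
\qed

\begin{thebibliography}{99}\small
\bibitem{Benson} C. T. Benson, Minimal regular graphs of girths eight and twelve, {\it Canad. J. Math.} 18 (1966).
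\bibitem{CB} Y. Cassuto and M. Blaum, Codes for symbol-pair read channels, {\it IEEE Trans. Inf. Theory} 57 (2011).
\bibitem{Chee} Y. M. Chee, L. Ji, H. M. Kiah, C. Wang and J. Yin, Maximum distance separable codes for symbol-pair read channels, {\it IEEE Trans. Inf. Theory} 59 (2013).
\bibitem{CLL} B. Chen, L. Lin and H. Liu, Constacyclic symbol-pair codes: lower bounds and optimal constructions, arXiv:1605.03460.
\bibitem{Ding} B. Ding, G. Ge, J. Zhang, T. Zhang and Y. Zhang, New constructions of MDS symbol-pair codes, arXiv:1605.08859.
\bibitem{GXY} V. Guruswami, C. Xing and C. Yuan, How long can optimal locally repairable codes be?, {\it IEEE Trans. Inf. Theory} 65 (2019).
\bibitem{He} J. He, Z. Zhang, X. Wang and Z. Lin, MDS and AMDS symbol-pair codes from three families of simple root cyclic codes, arXiv:2610.14435.
\bibitem{Jaeger} F. Jaeger, A note on sub-Eulerian graphs, {\it J. Graph Theory} 3 (1979).
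\bibitem{Kai} X. Kai, S. Zhu and P. Li, A construction of new MDS symbol-pair codes, {\it IEEE Trans. Inf. Theory} 61 (2015).
\bibitem{LG} S. Li and G. Ge, Constructions of maximum distance separable symbol-pair codes using cyclic and constacyclic codes, arXiv:1608.02687.
\bibitem{LN} R. Lidl and H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge University Press, 1997.
\bibitem{vLW} J. H. van Lint and R. M. Wilson, On the minimum distance of cyclic codes, {\it IEEE Trans. Inf. Theory} 32 (1986).
\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, {\it Combinatorica} 8 (1988).
\bibitem{Luo} G. Luo, M. F. Ezerman, S. Ling and X. Pan, New families of MDS symbol-pair codes from matrix-product codes, {\it IEEE Trans. Inf. Theory} 69 (2023).
\bibitem{ML1} J. Ma and J. Luo, Constructions of MDS symbol-pair codes with minimum distance seven or eight, arXiv:2010.04329.
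\bibitem{ML2} J. Ma and J. Luo, MDS symbol-pair codes from repeated-root cyclic codes, arXiv:2012.05050.
\bibitem{NW} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, {\it J. London Math. Soc.} 39 (1964).
\bibitem{Pavese} F. Pavese, On $4$-general sets in finite projective spaces, arXiv:2305.13838.
\bibitem{QF} R. Qiu and W. Fang, New constructions of MDS symbol-pair codes via simple-root cyclic codes, arXiv:2503.20137.
\bibitem{XY} C. Xing and C. Yuan, Construction of optimal locally recoverable codes and connection with hypergraph, {\it Proc. ICALP}, 2019.
\bibitem{Zhao} L. Zhao, Length bounds and constructions of repeated-root constacyclic MDS symbol-pair codes, arXiv:2612.36445.
\bibitem{Girth} Ramanujan graphs of degree $q^3+1$ with girth constant $8/5$, preprint, arXiv:2612.47889.
\end{thebibliography}
\end{document}
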